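\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Non-uniqueness on the four-sphere]{Non-uniqueness of critical metrics for quadratic curvature functionals on the four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the four-sphere, the round metric minimizes the $L^2$-norm of the curvature tensor. We show that this functional has another critical point, which is not Einstein and so is not a minimizer. The new metric has constant positive scalar curvature and is invariant under $O(2)\times O(3)$. The same result holds for the $L^2$-norm of the Ricci tensor, and for $\int |W|^2+t\int R^2$ whenever $t>0$ lies outside an explicit discrete set. The proof adapts the shooting argument used by Gursky and Malchiodi for the determinant of the Paneitz operator.
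\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed Riemannian manifold. Denote by $Rm$, $W$, $Ric$, $E$ and $R$ its curvature tensor, Weyl tensor, Ricci tensor, trace-free Ricci tensor and scalar curvature. All norms below are tensor norms. A basic measure of the total curvature of $g$ is
\begin{equation}\label{YM}
\mathcal{R}[g]=\int_M |Rm|^2\,dv .
\end{equation}
This is the Yang--Mills energy of the Levi-Civita connection, regarded as a function of the metric. The study of its critical points goes back to Berger \cite{Berger}; see also \cite[Chapter 4]{Besse}.

\subsection{Four dimensions}
When $n=4$ the functional \eqref{YM} is scale invariant. We have $|Rm|^2=|W|^2+2|E|^2+\frac16R^2$, and the Chern--Gauss--Bonnet formula reads
\[
32\pi^2\chi(M)=\int \Big(|W|^2-2|E|^2+\frac16R^2\Big)\,dv .
\]
Consequently
\begin{equation}\label{min}
\mathcal{R}[g]=32\pi^2\chi(M)+4\int|E|^2\,dv ,
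\end{equation}
and Einstein metrics are absolute minimizers. By the signature formula, so are scalar-flat half conformally flat metrics; see \cite{LeBrun}.

Up to topological terms and a constant factor, every quadratic curvature functional other than $\int R^2$ belongs to the family
\begin{equation}\label{Bt}
\B_t[g]=\int|W|^2\,dv+t\int R^2\,dv .
\end{equation}
For example,
\begin{equation}\label{examples}
\int|Rm|^2\,dv=2\B_{1/6}-32\pi^2\chi,\qquad
\int|Ric|^2\,dv=\tfrac12\B_{2/3}-16\pi^2\chi .
\end{equation}
The critical points of $\B_0$ are the Bach-flat metrics. For $t\neq0$, a critical metric on a closed manifold has constant scalar curvature. Einstein metrics and scalar-flat Bach-flat metrics are critical for every $t$, and we will call these solutions \emph{trivial}.

Two questions arise. Does $\mathcal R$ have a non-trivial critical point on some closed four-manifold? Is every critical point on $S^4$ a minimizer? To our knowledge both have remained open. For connections on a fixed round $S^4$, non-minimal critical points were found by Sibner--Sibner--Uhlenbeck \cite{SSU} and by Sadun--Segert \cite{SS}.

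\subsection{Some known results}
Most results on \eqref{Bt} are rigidity theorems. Gursky--Viaclovsky \cite{GV1} proved that the round metric on $S^4$ is a strict local minimizer of $\B_t$, modulo diffeomorphisms and scaling, for $0<t<1$. Streets \cite{Streets} and Bour \cite{Bour} showed that gradient flows of such functionals converge to a spherical space form when the initial metric has positive Yamabe constant and is pinched in an integral sense. For rigidity under sign conditions on the sectional curvature, see \cite{Lam1,Catino}.

The non-trivial closed examples that we know of in dimension four all have $t<0$. K\"ahler metrics of constant scalar curvature are critical for $t=-1/3$. Gursky--Viaclovsky \cite{GV2} constructed critical metrics on connected sums of Einstein manifolds, with $t$ close to certain negative values. In dimension three, Lamontagne \cite{Lam2} found a Berger sphere which is critical for the volume-normalized version of \eqref{YM}. Related recent work concerns critical points within a conformal class \cite{Case,Wu} and complete critical metrics of $\int R^2$ \cite{CMM}.

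\subsection{A second critical metric on the sphere}
Our main result answers both questions. It covers the whole range $0<t<1$ of the local minimality theorem in \cite{GV1}.

\begin{theorem}\label{Main}
Let $0<t<1$, and regard $S^4$ as the unit sphere of $\R^2\times\R^3$. Then $\B_t$ has a smooth critical metric $g$ on $S^4$ such that

\smallskip\noindent
$(i)$ $g$ is invariant under $O(2)\times O(3)$;

\smallskip\noindent
$(ii)$ $g$ has scalar curvature $12$;

\smallskip\noindent
$(iii)$ $g$ is not Einstein.

\smallskip\noindent
In particular, each of $\int|Rm|^2$ and $\int|Ric|^2$ has a non-Einstein critical metric on $S^4$.
\end{theorem}

The argument also applies beyond this range.

\begin{theorem}\label{General}
The conclusions $(i)$--$(iii)$ hold for every $t>0$ which is not one of the numbers
\begin{equation}\label{tj}
t_j=\frac{j(2j-1)}{6},\qquad j=2,3,\dots
\end{equation}
\end{theorem}

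\noindent{\bf Remarks.}

\smallskip\noindent
{\bf 1.} The metrics are critical with respect to all variations, not only the conformal or the symmetric ones.

\smallskip\noindent
{\bf 2.} By \eqref{min}, the solution for $t=1/6$ has $\mathcal R[g]>64\pi^2$, so it is not a minimizer. It is a stationary point of the gradient flow of $\mathcal R$ with positive Yamabe constant. Thus convergence to the round metric can fail on $S^4$ without a pinching assumption.

\smallskip\noindent
{\bf 3.} The solutions are not Bach-flat. Otherwise they would be critical for $\int R^2$, and a critical metric of $\int R^2$ with $R=12$ is Einstein.

\smallskip\noindent
{\bf 4.} The antipodal map belongs to $O(2)\times O(3)$, so both theorems also hold on $\R P^4$.

\subsection{The method}
Gursky and Malchiodi \cite{GM} found a second critical point of the determinant of the Paneitz operator in the round conformal class of $S^4$. There too the round metric is a local minimizer of a scale-invariant fourth order problem. They reduce the Euler equation to an ODE and use a conservation law to control the one-parameter family of solutions containing the round metric. An integrated quantity has a limit along these solutions, and the second critical point appears at the boundary of a set of parameters described by this limit.

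We follow that plan. For $\B_t$ it cannot be carried out inside the round conformal class, since by Obata's theorem the metrics of constant scalar curvature in this class are round. We therefore let the conformal class vary, and obtain a system. Its conservation law implies that the circle orbits of every solution collapse at a simple zero of a profile function. The only obstruction to closing up smoothly is then a single number, the limiting flux of the conformal factor, and this depends continuously on the parameter.

The coordinates we use are the Riemannian version of those introduced for spherically symmetric solutions of quadratic gravity by Podolsk\'y, Pravda, Pravdov\'a and \v{S}varc \cite{PSPP,SPPP}. Those papers study power series solutions. For numerical black hole solutions of the Lorentzian equations, see \cite{LPPS}.

\subsection{Organization}
In Section \ref{s:sym} we reduce the problem to a system of ODEs. In Section \ref{s:proof} we analyze this system for all $t>0$ and prove Theorem \ref{Main}. Theorem \ref{General} is proved in Section \ref{s:gen}.

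\section{Metrics with $O(2)\times O(3)$ symmetry}\label{s:sym}

Fix $t>0$ and set $\tau=72t$. Let $h(x)$ and $\rho(x)$ be positive functions on an interval, let $\theta\in\R/\ell\mathbb Z$, and consider
\begin{equation}\label{ansatz}
g=\rho^2\,\bar g,\qquad \bar g=\frac{dx^2}{h}+h\,d\theta^2+g_{S^2}.
\end{equation}
The metric $\bar g$ is a product of surfaces with Gauss curvatures $-h''/2$ and $1$. Its scalar curvature is
\[
w=2-h'' ,
\]
its Weyl tensor satisfies $|W_{\bar g}|^2=w^2/3$, and its volume form is $dx\,d\theta\,dA$. Therefore
\begin{equation}\label{scal}
R_g=\rho^{-3}\big(w\rho-6(h\rho')'\big),
\end{equation}
and the integrand of $\B_t$ is
\begin{equation}\label{density}
\Big(\frac{w^2}{3}+tR_g^2\,\rho^4\Big)\,dx\,d\theta\,dA .
\end{equation}

Suppose $R_g\equiv12$. If we vary $h$ by a compactly supported function $\psi$ and keep $\rho$ fixed, the first variation of $\B_t$ is $4\pi\ell$ times
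\begin{align*}
&\int\Big[-\frac23w\psi''-24t\rho\big(\rho\psi''+6(\psi\rho')'\big)\Big]dx\\
&\hskip1in=-\frac23\int\psi\Big[\Big(w+\frac\tau2\rho^2\Big)''-3\tau(\rho')^2\Big]dx .
\end{align*}
We thus arrive at the system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
h''&=2-w,\\
\sigma''&=3\tau(\rho')^2,\\
(h\rho')'&=\tfrac16w\rho-2\rho^3,
\end{aligned}
\right.
\qquad\text{where } w=\sigma-\frac\tau2\rho^2 .
\end{equation}
The round metric corresponds to
\begin{equation}\label{round}
h_0=x^2-1,\qquad \rho_0=-\frac1x,\qquad \sigma_0=\frac{\tau}{2x^2},\qquad -\infty<x<-1 .
\end{equation}
Here the two-spheres collapse as $x\to-\infty$ and the circles collapse at $x=-1$. Near $x=-\infty$ we will use the variables
\[
s=-1/x,\qquad z=s^2 .
\]

\begin{proposition}\label{p:geom}
Let $(h,\rho,\sigma)$ solve \eqref{sys} on $(-\infty,x_1)$, with $x_1<\infty$ and $h,\rho>0$. Assume that

\smallskip\noindent
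$(a)$ near $-\infty$ one has $\rho=sA(z)$ and $h=B(z)/z$, where $A,B$ are analytic at $0$ and $A(0)=B(0)=1$;

\smallskip\noindent
$(b)$ $h$ and $\rho$ are smooth up to $x_1$, with $h(x_1)=0$, $h'(x_1)<0$ and $\rho(x_1)>0$.

\smallskip\noindent
Then for $\ell=4\pi/|h'(x_1)|$ the metric \eqref{ansatz} extends to a smooth $O(2)\times O(3)$-invariant metric on $S^4$. This metric has $R=12$ and is critical for $\B_t$.
\end{proposition}

\begin{proof}
Near $x=-\infty$ we have
\begin{equation}\label{center}
g=A^2\Big(\frac{ds^2}{B}+s^2g_{S^2}+B\,d\theta^2\Big),
\end{equation}
which is smooth on $S^1\times B^3$. Near $x_1$ put $x_1-x=r^2$ and $\varphi=2\pi\theta/\ell$. Then $h=r^2k(r^2)$, with $k$ smooth and $k(0)=|h'(x_1)|$, and
\[
\frac{dx^2}{h}+h\,d\theta^2=\frac4k\Big(dr^2+\frac{k^2}{k(0)^2}\,r^2d\varphi^2\Big).
\]
So $g$ is smooth on $B^2\times S^2$. These two pieces form the standard decomposition of $S^4$. By \eqref{scal} and \eqref{sys}, $R=12$.

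Let $T$ be the $L^2$-gradient of $\B_t$ at $g$. It is a smooth symmetric two-tensor on $S^4$, and it is divergence-free because $\B_t$ is invariant under diffeomorphisms. The trace of $T$ is a multiple of $\Delta R$, so it vanishes. By the $O(2)\times O(3)$ symmetry, $T$ is diagonal, with eigenvalues $T_x,T_\theta,T_S,T_S$.

The variation $\psi$ of $h$ changes $g$ by $\rho^2\psi(d\theta^2-h^{-2}dx^2)$. The inner product of this tensor with $T$ is $(T_\theta-T_x)\psi/h$. Hence the second equation in \eqref{sys} gives $T_\theta=T_x$, and then $T_S=-T_x$.

In dimension four, a trace-free tensor $T$ is divergence-free for $\rho^2\bar g$ if and only if $\rho^2T$ is divergence-free for $\bar g$. Now
\[
\rho^2T=\rho^4T_x\Big(\frac{dx^2}{h}+h\,d\theta^2-g_{S^2}\Big),
\]
and the tensor in parentheses is parallel for $\bar g$. So $\rho^4T_x$ is constant. As $x\to-\infty$, $T_x$ stays bounded and $\rho\to0$. The constant is therefore zero, and $T=0$.
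\end{proof}

\section{The proof of Theorem \ref{Main}}\label{s:proof}

In this section $t>0$ is arbitrary, except in the last step. We regard \eqref{sys} as a system on the region $\{h>0\}$, and we allow $\rho$ to change sign. The \emph{flux} of a solution is
\[
G=h\rho' .
\]

\subsection{An auxiliary system}
To treat solutions for which $\rho$ is small, we introduce a parameter $\mu\in[0,1]$:
\begin{equation}\label{sysmu}
\left\{
\begin{aligned}
h''&=2-w,\\\sigma''&=3\tau\mu(\rho')^2,\\
G'&=\tfrac16w\rho-2\mu\rho^3,
\end{aligned}
\right.
\qquad\text{where } w=\sigma-\frac{\tau\mu}2\rho^2 .
\end{equation}
If $(h,\rho,\sigma)$ solves \eqref{sysmu}, then $(h,\sqrt\mu\rho,\sigma)$ solves \eqref{sys}. Moreover, for $\lambda>0$ the system is invariant under
\begin{equation}\label{scaling}
(h,\rho,\sigma)(x)\longmapsto\big(\lambda^2h,\rho,\sigma\big)(x/\lambda),
\end{equation}
which multiplies $G$ by $\lambda$.

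\begin{lemma}\label{l:init}
For $c\in\R$ and $\mu\in[0,1]$, the system \eqref{sysmu} has a unique solution $U_{c,\mu}$ near $x=-\infty$ of the form
\[
\rho=sA(z),\qquad h=B(z)/z,\qquad \sigma=zZ(z),
\]
where $A,B,Z$ are convergent power series with $A(0)=1$ and $B=1+cz+O(z^2)$. These series depend smoothly on $(c,\mu)$. For $\mu=1$,
\begin{equation}\label{Aexp}
A=1-\frac{1+c}{3}\,z+O(z^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $D=s\,d/ds$, so that $Dz^j=2jz^j$ and $d/dx=sD$. Then $\rho'=z(D+1)A$ and $G=B(D+1)A$. The system becomes
\begin{equation}\label{sysD}
\left\{
\begin{aligned}
(D-1)(D-2)B&=2-w,\\
(D+2)(D+3)Z&=3\tau\mu\big((D+1)A\big)^2,\\
DG&=\tfrac16wA-2\mu zA^3,
\end{aligned}
\right.
\end{equation}
with $w=z(Z-\tau\mu A^2/2)$.

We work in the Banach algebra of power series $\sum f_jz^j$ with norm $\sum|f_j|\delta^j$. Consider pairs $(G,B)$ with $G(0)=B(0)=1$ and $\|G-1\|,\|B-1\|\le1/2$. For such a pair define
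\[
A=(D+1)^{-1}(G/B),\qquad Z=3\tau\mu(D+2)^{-1}(D+3)^{-1}(G/B)^2 ,
\]
and define $w$ as above. Since $A(0)=1$ and $Z(0)=\tau\mu/2$, we have $w=O(z^2)$. So we may set
\begin{align*}
\widetilde G&=1+D^{-1}\big(\tfrac16wA-2\mu zA^3\big),\\
\widetilde B&=1+cz-(D-1)^{-1}(D-2)^{-1}w .
\end{align*}
Each inverse has norm at most one on the series to which it is applied, and multiplication by $z$ has norm $\delta$. Hence, for $c$ in a bounded set and $\delta$ small, $(G,B)\mapsto(\widetilde G,\widetilde B)$ is a uniform contraction depending smoothly on $(c,\mu)$. Its fixed point is the required solution. Conversely, any solution of the stated form is a fixed point once $\delta$ is small, which gives uniqueness.

For $\mu=1$ we get $G=1-z+O(z^2)$. Thus $G/B=1-(1+c)z+O(z^2)$, and \eqref{Aexp} follows.
\end{proof}

We extend $U_{c,\mu}$ to the maximal interval on which $h>0$, and we write $U_c=U_{c,1}$. By uniqueness, $U_{-1}$ is the round solution \eqref{round}.

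The parameter $c$ has a geometric meaning. By \eqref{center} and \eqref{Aexp}, the metric of $U_c$ is a warped product with fiber $S^1$ and warping function
\[
A\sqrt B=1+\frac{c-2}{6}\,s^2+O(s^4).
\]
The Ricci curvature in the unit direction $e_\theta$ of the fiber is minus the Laplacian of this function on the base, divided by the function. So
\begin{equation}\label{ric}
Ric(e_\theta,e_\theta)=2-c\qquad\text{at } s=0 .
\end{equation}
Since $R=12$, the metric is not Einstein when $c\neq-1$.

\subsection{A conservation law}
Let
\[
e=w^2+6\tau\rho^4 .
\]

\begin{lemma}\label{l:cons}
Along $U_c$ the functions $\sigma$ and $\sigma'$ are positive, and
\begin{equation}\label{cons}
2(h\sigma')'=4\sigma-e .
\end{equation}
Moreover,
\begin{equation}\label{noether}
2h\sigma'-\sigma h'-3\tau\rho G=\frac12\int_{-\infty}^x e .
\end{equation}
\end{lemma}

\begin{proof}
The function $\sigma$ is convex, and it is strictly convex near $-\infty$, where $\sigma$ and $\sigma'$ tend to zero. This gives the first claim.

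Next consider
\[
\mathcal H=2\sigma'h'+6\tau h(\rho')^2-4\sigma+e .
\]
Using $(h(\rho')^2)'=2\rho'G'-h'(\rho')^2$ and \eqref{sys}, we find
\[
\mathcal H'=2w\big(w'+\tau\rho\rho'-\sigma'\big)=0 .
\]
By Lemma \ref{l:init}, $\mathcal H=O(s^2)$ as $x\to-\infty$, so $\mathcal H\equiv0$. Since $6\tau h(\rho')^2=2h\sigma''$, this is \eqref{cons}.

Finally, \eqref{sys} gives
\begin{align*}
(\sigma h')'&=(h\sigma')'-3\tau h(\rho')^2+\sigma(2-w),\\
3\tau(\rho G)'&=3\tau h(\rho')^2+\frac\tau2w\rho^2-6\tau\rho^4 .
\end{align*}
The derivative of the left-hand side of \eqref{noether} is therefore $(h\sigma')'-2\sigma+e=e/2$. Both sides of \eqref{noether} vanish at $-\infty$, so they are equal.
\end{proof}

These two identities determine how every solution ends.

\begin{proposition}\label{p:end}
For each $c\in\R$, the solution $U_c$ is defined on an interval $(-\infty,x_1)$ with $x_1=x_1(c)<\infty$. The functions $h$, $h'$ and $G$ extend continuously to $x_1$, and
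\[
h(x_1)=0,\qquad h'(x_1)<0 .
\]
Near $x_1$ we also have $G'\in L^{4/3}$.
\end{proposition}

\begin{proof}
Let $K=1+\tau/24$. Since $\sigma=w+\tau\rho^2/2$, the Cauchy--Schwarz inequality gives $\sigma^2\le Ke$. Hence $4\sigma\le8K+e/2$, and by \eqref{cons}
\begin{equation}\label{apriori}
2(h\sigma')'\le 8K-\frac e2 .
\end{equation}
If $x_1=\infty$, then $\sigma\to\infty$ by convexity, and so $e\to\infty$. Then \eqref{apriori} contradicts $h\sigma'>0$. Thus $x_1<\infty$.

Integrating \eqref{apriori} and using $h\sigma'>0$ again, we see that $e$ is integrable near $x_1$. So near $x_1$
\[
w,\sigma\in L^2,\qquad \rho\in L^4,\qquad G'\in L^{4/3}.
\]
It follows that $h$, $h'$, $G$ and $h\sigma'$ have finite limits at $x_1$. If $h(x_1)>0$, then $\rho'$ and $\sigma''$ are bounded and the solution can be continued. Therefore $h(x_1)=0$ and $h'(x_1)\le0$.

Suppose that $h'(x_1)=0$, and put $d=x_1-x$. From $h''\in L^2$ we get
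\[
h'=o(d^{1/2}),\qquad h=o(d^{3/2}).
\]
We examine the three terms on the left of \eqref{noether}.

If $h\sigma'$ had a positive limit, then $\sigma\ge d^{-1/2}$ for small $d$, contradicting $\sigma\in L^2$. So $h\sigma'\to0$.

Since $\sigma$ is positive and increasing, $\sigma(x)^2d\le\int_x^{x_1}\sigma^2\to0$. So $\sigma h'\to0$.

If $G(x_1)\neq0$, then $|\rho|\ge d^{-1/2}$ for small $d$, contradicting $\rho\in L^4$. So $G(x_1)=0$, and H\"older's inequality gives $G=o(d^{1/4})$. As $\rho\in L^4$, we have $|\rho|\le d^{-1/4}$ along some sequence $d\to0$. Along this sequence $\rho G\to0$.

Thus the left-hand side of \eqref{noether} tends to zero along a sequence. This is impossible, because the right-hand side is positive and non-decreasing.
\end{proof}

We can now define the limiting flux
\[
F(c)=G(x_1(c)).
\]
We call $c$ \emph{admissible} if $F(c)=0$ and $\rho>0$ on $(-\infty,x_1(c))$.

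\begin{proposition}\label{p:adm}
If $c$ is admissible, then $U_c$ satisfies the assumptions of Proposition \ref{p:geom}.
\end{proposition}

\begin{proof}
Only $(b)$ needs to be checked. With $d=x_1-x$ we have $G=O(d^{1/4})$, and $h$ is comparable to $d$. Hence $\rho'=O(d^{-3/4})$ and $\sigma''=O(d^{-3/2})$. So $\rho$ and $\sigma$ extend continuously to $x_1$.

Assume that $\rho,\sigma\in C^k$ up to $x_1$, for some $k\ge0$. By \eqref{sys}, $h\in C^{k+2}$ and $G\in C^{k+1}$. Both vanish at $x_1$, and the zero of $h$ is simple, so $\rho'=G/h\in C^k$. Then $\rho\in C^{k+1}$ and $\sigma\in C^{k+2}$. By induction the solution is smooth up to $x_1$.

Let $m(x)=\sup_{[x,x_1]}|\rho|$. The third equation in \eqref{sys} gives $|G|\le Cd\,m$, and hence $|\rho'|\le Cm$ near $x_1$. If $\rho(x_1)=0$, we obtain $m\le Cd\,m$, so $\rho$ vanishes identically near $x_1$. This contradicts $\rho>0$.
\end{proof}

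\subsection{Some analysis near the zero of $h$}
In general $\rho$ and $\sigma$ diverge logarithmically at $x_1$. The next lemma shows that the flux is nevertheless stable under perturbation. We state it in a form that covers all of its uses.

Let $Y=(h,h',G,\dots)$ be a vector of unknowns, let $\nu$ be a parameter, and consider a system
\begin{equation}\label{abstract}
Y'=f(x,Y,\rho,\sigma,\nu),\qquad \rho'=\frac Gh,\qquad \sigma''=q_1\rho'+q_2(\rho')^2 .
\end{equation}
Here $f$ is a polynomial in $(Y,\rho,\sigma)$ whose first component is $h'$. Its coefficients, as well as $q_1$ and $q_2$, are continuous functions of $(x,\nu)$ for $x$ in a neighborhood of $[x_0,x_1]$. The system \eqref{sysmu} is of this type, with $Y=(h,h',G)$ and $\nu=\mu$.

\begin{lemma}\label{l:stab}
Suppose a solution of \eqref{abstract} on $[x_0,x_1)$ has $h>0$ and $Y$ bounded, and that $h\to0$ and $\limsup h'<0$ as $x\to x_1$. Then $Y$ extends continuously to $x_1$. Every solution with nearby parameter and nearby data at $x_0$ has the same properties, with an endpoint $\tilde x_1$.

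Extend $Y$ and $\widetilde Y$ as constants beyond their endpoints. Then $\tilde x_1\to x_1$ and $\widetilde Y\to Y$ uniformly, as the parameter and the data converge.
\end{lemma}

\begin{proof}
Choose $\kappa\in(0,1)$, $M$ and $x_2$ such that $h\le1/4$, $h'\le-2\kappa$ and $|Y|\le M-1$ on $[x_2,x_1)$. Consider any solution whose parameter and data at $x_2$ are close to the given ones. Let $[x_2,X)$ be an interval, contained in a fixed small neighborhood of $[x_0,x_1]$, on which this solution satisfies
\begin{equation}\label{boot}
h>0,\qquad h'\le-\kappa,\qquad |Y|\le M .
\end{equation}
We can use $h$ as the variable of integration, with $dx\le|dh|/\kappa$. This gives, in turn,
\[
|\rho|\le C|\log h|,\quad |\sigma'|\le \frac Ch,\quad |\sigma|\le C|\log h|,\quad |Y'|\le C|\log h|^p,
\]
where $C$ and $p$ are independent of the solution and of $X$. So the part of $[x_2,X)$ on which $h\le\gamma$ has length at most $\gamma/\kappa$. On it, the oscillation of $Y$ is at most
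\[
\omega(\gamma)=\frac C\kappa\int_0^\gamma|\log u|^p\,du .
\]
In particular $Y$ has a limit at $x_1$ for the given solution.

Let $\eta\in(0,\kappa)$ be small. Choose $x_3\in(x_2,x_1)$ such that $\gamma=2h(x_3)$ satisfies $\gamma/\kappa+\omega(\gamma)<\eta/4$. A sufficiently close solution has $|\widetilde Y-Y|<\eta/4$ on $[x_0,x_3]$, and $\tilde h(x_3)<\gamma$. For $x\ge x_3$, as long as \eqref{boot} holds, we then have $|\widetilde Y(x)-Y(x_3)|<\eta/2$. Thus the last two inequalities in \eqref{boot} remain strict.

All the unknowns stay bounded while $\tilde h$ is bounded away from zero. So the solution continues until $\tilde h\to0$, and this happens within distance $\eta/4$ of $x_3$. We conclude that $|\tilde x_1-x_1|<\eta$ and $|\widetilde Y-Y|<\eta$.
\end{proof}

By Proposition \ref{p:end} the lemma applies to every $U_c$. In particular, $F$ is continuous.

\subsection{Solutions near the round metric}
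With $t_j$ as in \eqref{tj}, define
\[
\Pi(t)=\prod_{j=2}^\infty\Big(1-\frac{t}{t_j}\Big).
\]
The product converges, and it vanishes only at the points $t_j$. Since $t_2=1$, it is positive for $0<t<1$.

\begin{proposition}\label{p:lin}
As $\e\to0$,
\[
F(-1+\e)=-\frac14\Pi(t)\,\e+o(\e).
\]
\end{proposition}

\begin{proof}
We first solve the linearized problem. At $c=-1$ we have $A=1$, $B=1-z$ and $w=0$. Let a dot denote the derivative in $c$ at this point, and write
\[
\dot A=\sum_{j\ge1}a_jz^j,\qquad \dot B=\sum_{j\ge1}b_jz^j,\qquad \dot w=\sum_{j\ge2}w_jz^j .
\]
We know that $b_1=1$ and $a_1=-1/3$. Differentiating \eqref{sysD} with $\mu=1$ gives
\begin{gather*}
(D-1)(D-2)\dot B=-\dot w,\qquad (D+2)(D+3)\dot Z=6\tau(D+1)\dot A,\\
D\big[(1-z)(D+1)\dot A+\dot B\big]=\tfrac16\dot w-6z\dot A,
\end{gather*}
with $\dot w=z(\dot Z-\tau\dot A)$. For $j\ge2$, the first two equations yield
\[
w_j=-\tau\frac{(2j-2)(2j-3)}{2j(2j+1)}\,a_{j-1},\qquad
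b_j=\frac{\tau(2j-3)}{2j(2j-1)(2j+1)}\,a_{j-1}.
\]
The third equation is
\[
2j\big[(2j+1)a_j-(2j-1)a_{j-1}+b_j\big]=\tfrac16w_j-6a_{j-1}.
\]
Substituting the formulas for $w_j$ and $b_j$, we find
\[
a_j=\frac{(2j-3)(j+1)}{j(2j+1)}\Big(1-\frac t{t_j}\Big)a_{j-1}.
\]
Therefore
\begin{equation}\label{aj}
(2j+1)a_j=-\frac{j+1}{2(2j-1)}\prod_{i=2}^j\Big(1-\frac t{t_i}\Big)\longrightarrow-\frac14\Pi(t).
\end{equation}
In particular $a_j=O(j^{-1})$ and $b_j=O(j^{-3})$. The series converge for $z<1$, so they represent the linearized solution on all of $(-\infty,-1)$. By \eqref{aj} and Abel's theorem,
\begin{equation}\label{abel}
h_0\dot\rho'=(1-z)(D+1)\dot A\longrightarrow-\frac14\Pi(t)\qquad\text{as } x\to-1 .
\end{equation}
Also, $\dot h=\dot B/z$ and $\dot h'$ stay bounded as $x\to-1$.

We now pass to the nonlinear problem. Write $U_{-1+\e}$ in the form
\[
h=h_0+\e u,\qquad \rho=\rho_0+\e r,\qquad \sigma=\sigma_0+\e v,
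\]
where the formulas \eqref{round} are used for all $x<0$. Put $H=hr'$. Then
\begin{equation}\label{GH}
G=\frac h{x^2}+\e H,
\end{equation}
and $w=\e\zeta$ with $\zeta=v-\tau\rho_0r-\e\tau r^2/2$. The system \eqref{sys} takes the form
\begin{gather*}
h''=2-\e\zeta,\qquad u''=-\zeta,\qquad r'=\frac Hh,\qquad
v''=\frac{6\tau}{x^2}\,r'+3\tau\e(r')^2,\\
H'=\tfrac16\zeta(\rho_0+\e r)-2\big(3\rho_0^2r+3\e\rho_0r^2+\e^2r^3\big)-\Big(\frac u{x^2}\Big)' .
\end{gather*}
This is a system of type \eqref{abstract}, with $Y=(h,h',H,u,u')$, with $(r,v)$ in place of $(\rho,\sigma)$, and with $\nu=\e$.

As $\e\to0$, the data at a fixed $x_0<-1$ converge to those of the solution with $\e=0$ given by $h=h_0$ and $(u,r,v)=(\dot h,\dot\rho,\dot\sigma)$. We have just shown that $Y$ is bounded for this solution. By Lemma \ref{l:stab} and \eqref{abel}, the value of $H$ at $x_1(-1+\e)$ tends to $-\Pi(t)/4$. At that point $h=0$, so the proposition follows from \eqref{GH}.
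\end{proof}

\subsection{Solutions far from the round metric}
For $c\neq0$, let $\lambda=|c|^{1/2}$ and write $U_c=(h,\rho,\sigma)$. By \eqref{scaling} and the uniqueness in Lemma \ref{l:init},
\begin{equation}\label{resc}
\big(\lambda^{-2}h,\ \lambda\rho,\ \sigma\big)(\lambda x)=U_{\pm1,\mu}(x),\qquad \mu=\frac1{|c|},
\end{equation}
whenever $|c|\geq1$, where $\pm$ is the sign of $c$. This change of variables preserves the flux.

\begin{proposition}\label{p:large}
If $c$ is sufficiently large and positive, then $U_c$ has $G>0$ on $(-\infty,x_1(c)]$.
\end{proposition}

\begin{proof}
By \eqref{resc} it suffices to consider $U_{1,\mu}$ with $\mu$ small. Set $\beta=12+\tau/2$, so that
\begin{equation}\label{Gprime}
G'=\tfrac16\rho\,(\sigma-\beta\mu\rho^2).
\end{equation}
We follow the solution through three regions.

\medskip\noindent
{\bf Step 1: $x\le L$.} The solution $U_{1,0}$ is
\[
h=x^2+1,\qquad G=1,\qquad \rho=\frac\pi2+\arctan x,\qquad \sigma=0 .
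\]
As $\mu\to0$, the functions $\sigma/\mu$ converge in $C^1_{loc}$ to a positive function $\sigma_*$ with
\[
\sigma_*'(x)=3\tau\int_{-\infty}^x\frac{d\xi}{(1+\xi^2)^2}\in(0,5\tau).
\]
Fix $L\ge4$ with $\sigma_*(L)>50\beta$, and let $k=\sigma_*'(L)/2$. For small $\mu$ we have $G>0$ on $(-\infty,L]$, and at $x=L$
\begin{gather*}
L^2<h<L^2+2,\qquad |h'-2L|<1,\qquad 1<\rho<\pi,\qquad G<2,\\
50\beta\mu<\sigma<C\mu,\qquad k\mu<\sigma'<5\tau\mu .
\end{gather*}
Here and in Step 2, $C$ depends only on $\tau$ and $L$.

\medskip\noindent
{\bf Step 2: $L\le x\le\delta/\mu$.} Here $\delta>0$ is a small constant, independent of $\mu$. Consider the maximal subinterval starting at $L$ on which
\begin{equation}\label{neck}
h>\frac{x^2}2,\qquad 0<\rho<5,\qquad \sigma'<6\tau\mu .
\end{equation}
On this subinterval $\sigma>50\beta\mu>2\beta\mu\rho^2$, so \eqref{Gprime} gives $G'\ge\rho\sigma/12>0$. Thus $G$ and $\rho$ are increasing.

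Next, $\sigma+|w|\le C\mu x\le C\delta$. For small $\delta$ we therefore have $|h''-2|\le1/2$, which implies
\[
\tfrac32x\le h'\le3x,\qquad \tfrac34x^2\le h\le2x^2 .
\]
From \eqref{Gprime} we also get $G\le2+C\mu x^2$, and hence $\rho'\le4x^{-2}+C\mu$. Integrating,
\[
\rho\le\pi+\frac4L+C\delta,\qquad
\sigma'\le\Big(5+\frac{32}{L^3}+C\mu\Big)\tau\mu .
\]
For $\delta$ and $\mu$ small, these estimates strictly improve \eqref{neck}. So they hold up to $x=\delta/\mu$.

Finally $\sigma\ge k\mu(x-L)$ and $\rho\geq1$. Integrating $G'\ge\sigma/12$ gives, for small $\mu$,
\[
G(\delta/\mu)\ge\frac{k\delta^2}{48\mu}.
\]

\medskip\noindent
{\bf Step 3: $x\ge\delta/\mu$.} Apply \eqref{scaling} with $\lambda=\mu$. By Step 2, the data of the rescaled solution at $x=\delta$ lie in the compact set $\mathcal K$ defined by
\begin{gather*}
\tfrac12\delta^2\le h\le2\delta^2,\qquad \delta\le h'\le3\delta,\qquad 1\le\rho\le5,\\
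\frac{k\delta^2}{48}\le G\le C,\qquad 0\le\sigma\le C,\qquad k\le\sigma'\le6\tau .
\end{gather*}
This set does not depend on $\mu$.

Consider the solution of \eqref{sysmu} with $\mu=0$ and data in $\mathcal K$. Then $\sigma$ is affine, non-negative and strictly increasing, and $h''=2-\sigma$. So $h'$ is a strictly concave quadratic polynomial which is positive at $\delta$. It follows that $h$ has a first zero $x_1>\delta$, and that this zero is simple.

The equations $G'=\sigma\rho/6$ and $\rho'=G/h$ show that $G$ and $\rho$ are increasing. Consequently
\[
\rho\le5+C'\big(1+|\log(x_1-x)|\big)G
\]
for some constant $C'$. As the logarithm is integrable, Gronwall's inequality shows that $G$ is bounded.

Lemma \ref{l:stab} therefore applies at each point of $\mathcal K$. By compactness, for all small $\mu$ and all data in $\mathcal K$, the flux stays positive up to and including the zero of $h$.
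\end{proof}

\subsection{A continuity argument}
Define two disjoint sets of parameters:
\begin{align*}
\E_-&=\{c\in\R:\ \rho<0\text{ somewhere in }(-\infty,x_1(c))\},\\
\E_+&=\{c\in\R:\ \rho>0\text{ on }(-\infty,x_1(c))\text{ and }F(c)>0\}.
\end{align*}

\begin{lemma}\label{l:sets}
The sets $\E_-$ and $\E_+$ are open. If $F(c)<0$, then $c\in\E_-$. Every $c\notin\E_-\cup\E_+$ is admissible.
\end{lemma}

\begin{proof}
The set $\E_-$ is open by continuous dependence on $c$. Let $c\in\E_+$, and choose $x_2$ with $G>F(c)/2$ on $[x_2,x_1(c)]$. For nearby parameters, $\rho>0$ on $(-\infty,x_2]$ by Lemma \ref{l:init} and continuous dependence. By Lemma \ref{l:stab}, $G>0$ from $x_2$ up to and including the endpoint, so $\rho$ is increasing there. Hence $\E_+$ is open.

If $F(c)<0$, then $\rho'=G/h$ is bounded above near $x_1$ by a negative multiple of $(x_1-x)^{-1}$. So $\rho\to-\infty$, and $c\in\E_-$.

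Finally, let $c\notin\E_-$. Then $\rho\ge0$ and $F(c)\ge0$. By \eqref{sys}, $\rho$ is a non-trivial solution of a homogeneous linear second order equation, so it has no double zeros. Thus $\rho>0$. If in addition $c\notin\E_+$, then $F(c)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For $0<t<1$ we have $\Pi(t)>0$. By Proposition \ref{p:lin} and Lemma \ref{l:sets}, $-1+\e\in\E_-$ for small $\e>0$.

If $G>0$ throughout, then $\rho$ increases from zero and is therefore positive. So by Proposition \ref{p:large}, all sufficiently large $c$ belong to $\E_+$. It follows that
\[
\bar c=\sup\E_-
\]
is finite and larger than $-1$. Since $\E_-$ and $\E_+$ are open and disjoint, $\bar c$ belongs to neither of them. Hence $\bar c$ is admissible.

By Propositions \ref{p:adm} and \ref{p:geom}, $U_{\bar c}$ defines a smooth critical metric of $\B_t$ on $S^4$ satisfying $(i)$ and $(ii)$. By \eqref{ric}, at $s=0$ it has $Ric(e_\theta,e_\theta)=2-\bar c<3$, so it is not Einstein. The last assertion of the theorem follows from \eqref{examples}.
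\end{proof}

\section{The case of general coefficients}\label{s:gen}

The assumption $t<1$ was used only to determine the sign of $\Pi(t)$. When $\Pi(t)<0$, we look for the second solution on the other side of $c=-1$.

\begin{lemma}\label{l:neg}
Let $t>0$. All sufficiently negative $c$ belong to $\E_+$.
\end{lemma}

\begin{proof}
By \eqref{resc} it suffices to consider $U_{-1,\mu}$ with $\mu$ small. The solution $U_{-1,0}$ is defined on $(-\infty,-1)$ and has $h=x^2-1$, $\sigma=0$ and $G=1$. As $\mu\to0$, the flux tends to $1$ uniformly on $(-\infty,-2]$, by Lemma \ref{l:init} and continuous dependence. By Lemma \ref{l:stab}, the same is true from $x=-2$ up to the zero of $h$. So $G>1/2$ throughout for small $\mu$, and in particular $\rho>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{General}]
By assumption $\Pi(t)\neq0$. If $\Pi(t)>0$, the proof of Theorem \ref{Main} applies without change.

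If $\Pi(t)<0$, then Proposition \ref{p:lin} and Lemma \ref{l:sets} give $-1-\e\in\E_-$ for small $\e>0$. By Lemma \ref{l:neg}, $\underline c=\inf\E_-$ is finite, and it is smaller than $-1$. As before, $\underline c$ belongs to neither $\E_-$ nor $\E_+$, so it is admissible. The corresponding metric is critical, satisfies $(i)$ and $(ii)$, and is not Einstein by \eqref{ric}.
\end{proof}

At the values $t=t_j$ the derivative of $F$ at the round solution vanishes, and the argument is inconclusive. We do not know whether a second solution exists for these values.

\end{document}
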